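\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newcommand{\bS}{\mathbb{S}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\p}{\partial}
\newcommand{\Hm}{{H^{-1}}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Matrix hydrodynamics with rough vorticity:\\[3pt] strong and weak convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zeitlin's model replaces the Euler equations on the sphere by an isospectral flow of $N\times N$ matrices. It is known to converge for initial vorticity in $H^s$, $s>3$. We show that it converges in all the classical classes of global weak solutions. For bounded vorticity the matrices converge to the Yudovich solution in every normalized Schatten norm of finite index, and in operator norm if the vorticity is continuous. The error on the velocity is $O(N^{-\frac12\exp(-C|t|\|\omega_0\|_\infty)})$, and $O(N^{-3/4})$ for a vortex patch of finite perimeter whose velocity is Lipschitz. For vorticity in $L^p$, $1\leq p<\infty$, subsequences converge strongly to renormalized solutions. For vortex sheets of finite energy and distinguished sign, subsequences converge to weak solutions in the sense of Delort. No viscosity or filter is added to the dynamics. The proofs rest on estimates for commutators of arbitrary matrices, obtained from coherent states.
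\end{abstract}

\tableofcontents

\section{Introduction}
We study the large $N$ limit of a matrix model for two-dimensional ideal fluids when the vorticity is not smooth. On the unit sphere, the vorticity $\omega$ and the stream function $\psi$ of such a fluid obey the Euler equations
\begin{equation}\label{euler}
\p_t\omega+\{\psi,\omega\}=0,\qquad \Delta\psi=\omega .
\end{equation}
The flow rearranges the values of $\omega$. This fact underlies the existence theorems of Yudovich for bounded vorticity \cite{Yud63}, of DiPerna and Majda for vorticity in $L^p$ \cite{DM87}, and of Delort for vortex sheets \cite{Del91}. It is lost if one simply discards the high spherical harmonics. Zeitlin \cite{Zei91,Zei04}, building on Hoppe's quantization \cite{Hop82}, found a truncation that retains it. Functions become $N\times N$ matrices, the Poisson bracket becomes a rescaled commutator, and \eqref{euler} becomes
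\begin{equation}\label{zeitlin}
\dot W+\{P,W\}_N=0,\qquad \Delta P=W .
\end{equation}
This flow conserves the energy and all the eigenvalues of $W$. For that reason it is used to simulate two-dimensional turbulence; see \cite{MV25} for a survey.

Convergence of the model to smooth solutions was proved by Gallagher on the torus \cite{Gal02} and by Modin and Viviani on the sphere \cite{MV24}. The weakest hypothesis we know of on the sphere is that of \cite{MV24}, an initial vorticity in $H^{3+\epsilon}$. A different kind of limit, in law and for stationary white noise, is studied in \cite{FPV22}. Thus vortex patches and vortex sheets are not covered, and the known results depend on norms that the conservation laws do not control. The question settled here is whether \eqref{zeitlin} converges to \eqref{euler} under the sole hypotheses of the existence theorems above.

The difficulty is that a matrix contains harmonics of all degrees below $N$, while the commutator of two harmonics resembles their Poisson bracket only up to degrees of order $\sqrt N$. For rough data the intermediate degrees cannot be neglected. We therefore need estimates valid for all matrices, and not only for quantized smooth functions.

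\medskip

Let $W_N(t)$ be the solution of \eqref{zeitlin} starting from the Toeplitz quantization $T\omega_0$ of the initial vorticity. We obtain four groups of results.

\begin{list}{$-$}{\itemsep=2pt \itemindent=2em \leftmargin=0em}
\item\emph{Commutator estimates:} Prop.~\ref{comm} is the matrix form of the inequality $\|\{f,g\}\|_2\leq\|\nabla f\|_\infty\|\nabla g\|_2$, with $g$ replaced by an arbitrary matrix and a constant independent of $N$. In Prop.~\ref{cons} we bound the truncation error of the model without using any derivative of the vorticity.

\item\emph{Bounded vorticity:} we show in Prop.~\ref{yud} that, for every $\omega_0\in L^\infty$ and all times, the velocity converges in $L^2$ to that of the Yudovich solution, at the rate $N^{-\frac12\exp(-C|t|\|\omega_0\|_\infty)}$. If the velocity is assumed Lipschitz the exponent does not deteriorate, and the rate for a vortex patch is $N^{-3/4}$ (Prop.~\ref{patch}).

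\item\emph{Vortex sheets:} for every datum of finite energy, the Berezin symbols of $W_N$ solve \eqref{euler} up to an error that tends to zero (Prop.~\ref{approx}). If moreover $\omega_0$ is a positive measure plus an integrable function, all their limit points are weak solutions (Prop.~\ref{delort}).

\item\emph{Strong convergence of the vorticity:} for $\omega_0\in L^p$, $1\leq p<\infty$, subsequences converge in norm to renormalized solutions (Prop.~\ref{strong}). For bounded $\omega_0$ the whole sequence converges (Cor.~\ref{corstrong}), and the unitary flow of the model converges to the flow of fluid particles. This gives convergence in operator norm for every continuous $\omega_0$ (Prop.~\ref{egorov}).
\end{list}

Subsequences appear only in classes where uniqueness for \eqref{euler} is not available. We work on the sphere and in continuous time. Neither the torus version of the model nor time discretization is considered.

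\section{Preliminaries}
This section fixes the notions of solution and collects standard facts on quantization. The letter $C$ denotes absolute constants, and any dependence on a parameter is shown by a subscript. Unless otherwise stated, functions are real and matrices are Hermitian.

\subsection{Euler equations on the sphere}
Integrals over $\bS\subset\R^3$ are taken for the rotation invariant probability measure $\mu$. The Poisson bracket is $\{f,g\}=x\cdot(\nabla f\times\nabla g)$. The derivations $\p_a:=\{x_a,\cdot\}$, $a=1,2,3$, generate the rotations. Writing $\p f=(\p_1f,\p_2f,\p_3f)=\nabla f\times x$, one has
\[
\Delta=\sum\nolimits_a\p_a^2,\qquad |\p f|=|\nabla f|,\qquad \{f,g\}=x\cdot(\p f\times\p g).
\]
Summing over all the indices, we set
\begin{equation}\label{norms}
|\p^kf|^2:=\sum(\p_{a_1}\cdots\p_{a_k}f)^2,\qquad
\|\p^kf\|_p^2:=\sum\|\p_{a_1}\cdots\p_{a_k}f\|_p^2 .
\end{equation}
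Then $\|\p^kf\|_2=\|(-\Delta)^{k/2}f\|_2$. Since derivatives have zero mean, $\|\p^kf\|_p\leq C\|\p^{k+1}f\|_p$ for $k\geq1$ and $p=2,\infty$. We write $f^{(\ell)}$ for the component of \emph{degree} $\ell$, on which $-\Delta=\ell(\ell+1)$. Vorticities and stream functions have zero mean, and $\|\omega\|_\Hm:=\|\p\Delta^{-1}\omega\|_2$ is the $L^2$ norm of the velocity $u=-\p\psi$.

A \emph{weak solution} of \eqref{euler} is a weakly continuous map $\omega:\R\to H^{-1}$ such that, for all smooth $\varphi$,
\begin{equation}\label{weak}
\langle\omega(t)-\omega_0,\varphi\rangle=\int_0^t\B_\varphi(\psi(t'))\,\de t',\qquad
\B_\varphi(\psi):=\sum\nolimits_a\int\p_a\psi\,\{\p_a\varphi,\psi\}.
\end{equation}
This is the usual velocity formulation, tested against the divergence-free field $\p\varphi$. For $\psi\in H^2$, integration by parts gives $\B_\varphi(\psi)=\int\omega\{\psi,\varphi\}$.

We say that a bounded function $\theta$, weakly continuous in time, is \emph{transported by $\psi$} if for all smooth $\varphi$
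\begin{equation}\label{transport}
\int\varphi\,\theta(t)-\int\varphi\,\theta(0)=\int_0^t\!\int\theta\,\{\psi,\varphi\}\,\de\mu\,\de t' .
\end{equation}
A \emph{renormalized solution} \cite{DL89} is a map $\omega\in C(\R;L^1)$ such that $\beta(\omega)$ is transported by $\Delta^{-1}\omega$ for every bounded Lipschitz function $\beta$.

By Yudovich's theorem (\cite{Yud63}; see \cite[Ch.~17]{Tay11} for surfaces), a datum $\omega_0\in L^\infty$ has a unique bounded weak solution. It is given by $\omega(t)=\omega_0\circ\eta_t^{-1}$, where the area-preserving homeomorphisms $\eta_t$ are the flow of $u$.

\subsection{Zeitlin's model}
Let $N=2j+1\geq2$ and $\lambda=\sqrt{j(j+1)}$. Let $L_1,L_2,L_3$ be the spin $j$ matrices, so that $[L_1,L_2]=iL_3$ cyclically and $\sum_aL_a^2=\lambda^2$. On $M_N(\C)$ we put
\[
\{A,B\}_N:=-i\lambda[A,B],\qquad X_a:=L_a/\lambda,\qquad \p_a:=\{X_a,\cdot\}_N,\qquad \Delta:=\sum\nolimits_a\p_a^2 .
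\]
Let $\tau=N^{-1}\tr$ and $\|A\|_p=\tau(|A|^p)^{1/p}$, so that $\|\cdot\|_\infty$ is the operator norm. The $\p_a$ generate an action of $SO(3)$ containing each degree $\ell=0,\dots,N-1$ exactly once. We use the notations \eqref{norms} and $\|\cdot\|_\Hm$ for matrices as well.

The form $\tau(A\{B,D\}_N)$ is antisymmetric in its three arguments, so integration by parts yields
\begin{equation}\label{stress}
\tau\big(\Delta Y\,\{Y,A\}_N\big)=\sum\nolimits_a\tau\big(\p_aY\,\{\p_aA,Y\}_N\big).
\end{equation}

Zeitlin's model is \eqref{zeitlin} for traceless $W$ and $P$. (In \cite{MV24} the matrices are taken skew-Hermitian, which amounts to a factor $\pm i$.) Let $U$ solve $\dot U=i\lambda PU$, $U(0)=1$, and put $\alpha_t(A):=U(t)AU(t)^*$. Then
\begin{equation}\label{alpha}
\p_t\alpha_t(A)+\{P,\alpha_t(A)\}_N=0,\qquad W(t)=\alpha_t(W(0)).
\end{equation}
Solutions are global, and all the norms $\|W\|_p$ are conserved. So is $\|W\|_\Hm$, because $\tau(P\dot W)=0$.

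\subsection{Berezin quantization}
For $x\in\bS$, let $e_x$ be a unit eigenvector of $x\cdot L$ with eigenvalue $j$, and $Q_x$ the projection on it. The Toeplitz quantization and the Berezin symbol are \cite{Ber75}
\[
Tf:=N\int f(x)Q_x\,\de\mu(x),\qquad \sigma A(x):=\tr(Q_xA).
\]
The first formula makes sense for distributions. Both maps are unital and positive, and $\tau(A\,Tf)=\int f\,\sigma A$. Hence they are contractions for all the norms $\|\cdot\|_p$. They commute with the derivations $\p_a$, so they are also contractions for the seminorms \eqref{norms} and for $\|\cdot\|_\Hm$. For positivity and the intertwining property we refer to \cite{Rie04} and \cite[\S6.4]{DLM14}, where they serve to compare distances on the sphere and on the fuzzy sphere.

The Berezin transform $\sigma T$ has kernel $N\,\tr(Q_xQ_y)=N\|Q_xQ_y\|^2$, where
\begin{equation}\label{gauss}
\|Q_xQ_y\|=\big(1-\tfrac14|x-y|^2\big)^{(N-1)/2}\leq e^{-N|x-y|^2/16}.
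\end{equation}
Therefore $\sigma T\to1$ strongly on $L^p$ for $p<\infty$, and
\begin{equation}\label{berlip}
\|f-\sigma Tf\|_\infty\leq CN^{-1/2}\|\p f\|_\infty .
\end{equation}
In degree $\ell$, both $\sigma T$ and $T\sigma$ are the multiplication by $b_\ell=\prod_{k=1}^\ell\frac{N-k}{N+k}$ \cite{Ber75}. From this product one reads
\begin{equation}\label{bl}
1-\ell(\ell+1)/N\leq b_\ell\leq e^{-\ell(\ell+1)/N},\qquad 0\leq b_\ell\leq1 .
\end{equation}
In particular
\begin{equation}\label{ber2}
\|A-T\sigma A\|_2\leq N^{-1/2}\|\p A\|_2,\qquad \|f-\sigma Tf\|_2\leq N^{-1/2}\|\p f\|_2 .
\end{equation}
Since $\sigma L_a=jx_a$ and $b_1=j/(j+1)$, one has $Tx_a=L_a/(j+1)$.

For a solution $W_N=\Delta P_N$ of \eqref{zeitlin} we always write $\omega_N:=\sigma W_N$ and $\psi_N:=\sigma P_N$. Thus $\Delta\psi_N=\omega_N$.

\subsection{Heat semigroup}
On functions and on matrices, $e^{s\Delta}$ is the average of the rotations against the heat kernel $p_s$ of $SO(3)$. For $k\geq1$, the derivatives of order $k$ of $p_s$ have $L^1$ norm at most $C_ks^{-k/2}e^{-s}$. Uniformly in $N$ and in $1\leq p\leq\infty$, we get
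\begin{equation}\label{heat}
\|\p^ke^{s\Delta}A\|_p\leq C_ks^{-k/2}e^{-s}\|A\|_p\quad(k\geq1),\qquad \|e^{s\Delta}A\|_\infty\leq\|p_s\|_\infty\|A\|_1 .
\end{equation}
The second bound holds because $\pm A\leq|A|$, and the Haar average of the rotations of $|A|$ is the scalar $\|A\|_1$. Integrating the first bound in $s$ gives, for $0<s\leq1$,
\begin{equation}\label{split}
\begin{gathered}
\|\p P\|_p\leq C\|\Delta P\|_p,\qquad \|\p(P-e^{s\Delta}P)\|_p\leq C\sqrt s\,\|\Delta P\|_p,\\
\|\p^2e^{s\Delta}P\|_p\leq C\log(e/s)\,\|\Delta P\|_p .
\end{gathered}
\end{equation}
The same inequalities hold for functions.

\section{Commutators}
The truncation error of the model is the traceless matrix
\[
R(f,g):=\{Tf,Tg\}_N-T\{f,g\}.
\]
For smooth $f,g$ its operator norm is $O(1/N)$ \cite{BMS94}, and three derivatives suffice for this \cite{CP18}. Here we prove estimates in which one argument is an arbitrary matrix, or a function without derivatives.

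\subsection{The symbol of a commutator}
Let $\kappa:=\lambda/j=1+O(1/N)$ and $\rho(A,B):=\sigma\{A,B\}_N-\kappa\{\sigma A,\sigma B\}$.

\begin{lemma}\label{symb}
For all matrices $A,B$ and $k=1,2$,
\[
\|\rho(A,B)\|_1\leq CN^{-k/2}\|\p^2A\|_2\|\p^kB\|_2,\qquad
\|\rho(A,B)\|_2\leq CN^{-k/2}\|\p^2A\|_\infty\|\p^kB\|_2 .
\]
\end{lemma}
\begin{proof}
Since $\int\sigma(|\p^kB|^2)=\|\p^kB\|_2^2$, it is enough to prove the pointwise bound
\begin{equation}\label{pointwise}
|\rho(A,B)|\leq CN^{-k/2}\,\sigma(|\p^2A|^2)^{1/2}\,\sigma(|\p^kB|^2)^{1/2}.
\end{equation}
By rotation invariance we may work at the north pole. Let $L_+=L_1+iL_2$. Take the orthonormal basis $e_0,\dots,e_{N-1}$ with
\[
L_3e_m=(j-m)e_m,\qquad L_+e_m=\sqrt{m(N-m)}\,e_{m-1},
\]
and put $A_m:=\langle e_m,Ae_0\rangle$. The derivation $D:=[L_+,\cdot]=i(\p_1+i\p_2)$ satisfies $(D^kA)e_0=L_+^kAe_0$, because $L_+e_0=0$. As $m(N-m)\geq N-1$ for $0<m<N$, this gives
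\begin{equation}\label{tail}
(N-1)^k\sum\nolimits_{m\geq k}|A_m|^2\leq\|(D^kA)e_0\|^2\leq2^k\sigma(|\p^kA|^2).
\end{equation}
Now $\sigma\{A,B\}_N=2\lambda\sum_m\mathrm{Im}(\overline{A_m}B_m)$. The term $m=0$ vanishes. From $\sqrt{2j}\,A_1=\sigma(DA)=i(\p_1+i\p_2)\sigma A$, the term $m=1$ equals
\[
\kappa\,(\p_1\sigma A\;\p_2\sigma B-\p_2\sigma A\;\p_1\sigma B)=\kappa\{\sigma A,\sigma B\}.
\]
So $\rho(A,B)$ is the sum over $m\geq2$. We apply the Cauchy--Schwarz inequality, then \eqref{tail} at order $2$ for $A$ and at order $k$ for $B$, and obtain \eqref{pointwise}.
\end{proof}

\subsection{Commutators with Toeplitz matrices}
The formula $(Jv)(x)=\sqrt N\,Q_xv$ defines an isometry $J:\C^N\to L^2(\bS;\C^N)$, and $Tf=J^*fJ$. The projection $\Pi=JJ^*$ has kernel $NQ_xQ_y$. For bounded $f,g$, the Hankel operators $H_f:=(1-\Pi)fJ=[f,\Pi]J$ satisfy
\begin{equation}\label{hankel}
T(fg)-Tf\,Tg=H_f^*H_g,\qquad \tau(H_g^*H_g)=\int g\,(g-\sigma Tg).
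\end{equation}
Schur's test applied to $[f,\Pi]$ with \eqref{gauss}, and the lower bound in \eqref{bl}, give respectively
\begin{equation}\label{hankel2}
\|H_f\|\leq CN^{-1/2}\|\p f\|_\infty,\qquad \tau(H_g^*H_g)\leq N^{-1}\|\p g\|_2^2 .
\end{equation}

\begin{prop}\label{comm}
For every Lipschitz function $f$ and every matrix $B$,
\[
\|\{Tf,B\}_N\|_2\leq C\,\|\p f\|_\infty\|\p B\|_2 .
\]
\end{prop}
\begin{proof}
Assume $\|\p f\|_\infty=1$, and write $B=Tg+E$ with $g=\sigma B$. By \eqref{hankel}, $[Tf,Tg]=H_g^*H_f-H_f^*H_g$. Hence $\|[Tf,Tg]\|_2\leq CN^{-1}\|\p B\|_2$ by \eqref{hankel2}.

For the other part we use $[Tf,E]=J^*[f,JEJ^*]J$. The operator $[f,JEJ^*]$ has kernel $N(f(x)-f(y))Q_xEQ_y$. Computing its Hilbert--Schmidt norm and using $|x-y|^2=2-2x\cdot y$, we get
\begin{align*}
\|[Tf,E]\|_2^2&\leq CN\iint|x-y|^2\,\tr(Q_xEQ_yE)\,\de\mu(x)\de\mu(y)\\
&=2C\Big(\tau(E^2)-\sum\nolimits_a\tau(Tx_a\,E\,Tx_a\,E)\Big)
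=C\Big(\frac{2\|E\|_2^2}{j+1}+\frac{\|\p E\|_2^2}{(j+1)^2}\Big).
\end{align*}
The last equality follows from $Tx_a=L_a/(j+1)$ and $\|\p E\|_2^2=2\lambda^2\|E\|_2^2-2\sum_a\tau(L_aEL_aE)$. Since $E=(1-T\sigma)B$, we have $\|E\|_2^2\leq N^{-1}\|\p B\|_2^2$ and $\|\p E\|_2\leq\|\p B\|_2$. Thus $\|[Tf,E]\|_2\leq CN^{-1}\|\p B\|_2$, and it remains to multiply by $\lambda<N/2$.
\end{proof}

Commutator estimates for multiplication operators on $L^2(\R^d)$ play a comparable role in the semiclassical limit of the Hartree equation \cite{LS23}.

\subsection{Truncation error}
\begin{lemma}\label{second}
For $f\in W^{2,\infty}$ and smooth $g$, one has $\|R(f,g)\|_2\leq CN^{-1}\|\p^2f\|_\infty\|\p^2g\|_2$ and $\|f-\sigma Tf\|_\infty\leq CN^{-1}\|\p^2f\|_\infty$.
\end{lemma}
\begin{proof}
Assume $\|\p^2f\|_\infty=1$. We have $\|R(f,g)\|_2^2=\int\|R(f,g)e_x\|^2\de\mu(x)$, so we fix $x$ and estimate the integrand. Put
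\[
\gamma(y):=e^{-N|x-y|^2/48},\qquad [h]_x^2:=N\int h^2\gamma .
\]
By \eqref{gauss}, $\|Q_yQ_z\|\,\|Q_zQ_x\|\leq\gamma(y)\gamma(z)$. Since $N\int\gamma\leq C$, it follows that
\begin{equation}\label{local}
\|Th\,Th'e_x\|\leq\|h\Pi h'Je_x\|\leq N^{3/2}\|h\gamma\|_2\|h'\gamma\|_1\leq C[h]_x[h']_x .
\end{equation}
Taking $h'=1$ gives $\|Th\,e_x\|\leq C[h]_x$.

Write $f=l_f+\tilde f$, where $l_f(y)=f(x)+\nabla f(x)\cdot y$, and likewise $g=l_g+\tilde g$. Then $|\tilde f(y)|\leq C|x-y|^2$ and $|\p\tilde f(y)|\leq C|x-y|$. In particular $[\tilde f]_x\leq C/N$. As $(\sigma Tl_f)(x)=f(x)$, this proves the second claim.

The antisymmetric form $R$ vanishes on constants, and $R(x_a,h)=(\frac{\lambda}{j+1}-1)\,T\p_ah$, where the coefficient is $O(1/N)$. Decomposing $R(f,g)=R(l_f,g)+R(\tilde f,l_g)+R(\tilde f,\tilde g)$ and using \eqref{local}, we obtain
\begin{equation}\label{Rex}
\|R(f,g)e_x\|\leq \frac CN\Big(\big[\,|\p g|\,\big]_x+|\p g(x)|\Big)+C[\tilde g]_x+C\big[\,|x-\cdot|\,|\p\tilde g|\,\big]_x .
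\end{equation}
Let $c:[0,r]\to\bS$ be a minimizing unit speed geodesic from $x$ to $y$. Since $\tilde g$ and $\p\tilde g$ vanish at $x$,
\[
r^{-1}|\tilde g(y)|+|\p\tilde g(y)|\leq C\int_0^r\big(|\p^2g|(c(t))+|\p g(x)|\big)\,\de t .
\]
If $(x,y)$ is uniformly distributed among the pairs at distance $r$, each $c(t)$ is uniformly distributed on $\bS$. So the mean square of the left side over such pairs is at most $Cr^2\|\p^2g\|_2^2$. Since $N\int|x-y|^4\gamma(y)\,\de\mu(y)\leq CN^{-2}$, every term on the right of \eqref{Rex} has $L^2$ norm in $x$ at most $CN^{-1}\|\p^2g\|_2$.
\end{proof}

In the next statement $\{\psi,\theta\}$ is the distribution $\varphi\mapsto\int\theta\{\varphi,\psi\}$.

\begin{prop}\label{cons}
Whenever the right sides are finite,
\begin{align}
\|R(\psi,\theta)\|_\Hm&\leq CN^{-1/2}\,\|\p^2\psi\|_2\,\|\theta\|_\infty,\label{c1}\\
\|R(\psi,\theta)\|_\Hm&\leq CN^{-1/2}\,\|\p^2\psi\|_\infty\|\theta\|_2 .\label{c2}
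\end{align}
If $\theta$ has degree at most $m$, where $m\geq1$, then also
\begin{equation}\label{c3}
\|R(\psi,\theta)\|_\Hm\leq CmN^{-1}\,\|\p^2\psi\|_\infty\|\theta\|_2 .
\end{equation}
\end{prop}
\begin{proof}
We may take $\psi$ of zero mean. Put $\chi:=\kappa\,\sigma T\psi-\psi$, and let $Y$ be a matrix with $\|\p Y\|_2\leq1$. By antisymmetry and the adjointness of $T$ and $\sigma$,
\begin{equation}\label{dual}
-\tau\big(YR(\psi,\theta)\big)=\int\theta\,\big(\sigma\{T\psi,Y\}_N-\{\psi,\sigma Y\}\big)
=\int\theta\,\rho(T\psi,Y)+\int\theta\,\{\chi,\sigma Y\}.
\end{equation}
For $p=2,\infty$ one has $\|\p\chi\|_p\leq CN^{-1/2}\|\p^2\psi\|_p$, by \eqref{ber2} and \eqref{berlip}. Together with Lemma \ref{symb} for $k=1$, this proves \eqref{c1} and \eqref{c2}.

For \eqref{c3}, write $Y=Y'+Y''$, where $Y'$ collects the degrees up to $m$. Then $\|\p^2Y'\|_2\leq Cm$ and $\|Y''\|_2\leq1/m$. Lemma \ref{second} bounds the contribution of $Y''$, since $\|\p^2\theta\|_2\leq Cm^2\|\theta\|_2$. For $Y'$ we use the right side of \eqref{dual}. Its first term is bounded by Lemma \ref{symb} with $k=2$. The second equals $\int\chi\{\sigma Y',\theta\}$, which is at most $Cm\|\chi\|_\infty\|\theta\|_2$ in modulus. Finally $\|\chi\|_\infty\leq CN^{-1}\|\p^2\psi\|_\infty$ by Lemma \ref{second}.
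\end{proof}

Against a fixed test function, consistency holds in every Schatten norm.

\begin{lemma}\label{test}
Let $\varphi$ be a polynomial on $\bS$ and $1\leq p\leq\infty$. There are numbers $\epsilon_N\to0$ such that, for every matrix $P$,
\[
\|\{T\varphi,P\}_N\|_p\leq C_\varphi\|\p P\|_p,\qquad
\|\{T\varphi,P\}_N-T\{\varphi,\sigma P\}\|_p\leq\epsilon_N\|\Delta P\|_p .
\]
\end{lemma}
\begin{proof}
Only large $N$ matter. Every polynomial is a complex linear combination of rotations of the functions $x_+^\ell$, where $x_+=x_1+ix_2$. With $X_+=X_1+iX_2$, the matrices $T(x_+^\ell)$ and $X_+^\ell$ are highest weight vectors of the same weight, hence proportional. The factor tends to $1$. Indeed $\|T(x_+^\ell)-X_+^\ell\|_\infty\to0$ by \eqref{hankel} and \eqref{hankel2}, while $\|T(x_+^\ell)\|_2\to\|x_+^\ell\|_2>0$. The first inequality now follows from the Leibniz rule and $\{X_+,P\}_N=(\p_1+i\p_2)P$.

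As a consequence, $\|R(\varphi,g)\|_\infty\leq C_\varphi\|\p g\|_\infty$. If $g$ is a polynomial, the degree of $R(\varphi,g)$ is bounded independently of $N$. On matrices of degree at most $m$, \eqref{heat} gives $\|A\|_\infty\leq C\|e^{-\Delta}A\|_2\leq C_m\|A\|_2$. Thus $\|R(\varphi,g)\|_\infty\to0$ by Lemma \ref{second}. By density, this limit holds uniformly for $g$ in any compact subset of $C^1(\bS)$.

Let $E(P):=\{T\varphi,P\}_N-T\{\varphi,\sigma P\}$, for $P$ traceless with $\|\Delta P\|_p\leq1$, and put $P_s=e^{s\Delta}P$. By \eqref{split}, $\|E(P-P_s)\|_p\leq C_\varphi\sqrt s$. Now fix $s$ and write
\[
E(P_s)=\{T\varphi,(1-T\sigma)P_s\}_N+R(\varphi,\sigma P_s).
\]
By \eqref{heat} and \eqref{split}, $\|\p^kP_s\|_\infty\leq C_{k,s}$ for $k\geq1$. So $\sigma P_s$ stays in a compact subset of $C^1$, and the last term tends to $0$ uniformly in $P$. For the other term,
\[
\|\p(1-T\sigma)P_s\|_\infty\leq C_s\|(1-T\sigma)P_{s/2}\|_2\leq C_sN^{-1/2}.
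\]
We let $N\to\infty$ and then $s\to0$.
\end{proof}

\section{Bounded vorticity}
We now compare $W_N$ with the quantization of the Yudovich solution $\omega$. The scheme is Yudovich's energy method \cite{Yud63}, in which Prop.~\ref{comm} takes the place of H\"older's inequality. General data are treated in \S\ref{secyud} and Lipschitz flows in \S\ref{secpatch}. If $1/N$ is read as a viscosity, the rates are those found for the inviscid limit by Chemin \cite{Che96} and by Abidi and Danchin \cite{AD04}.

\subsection{Convergence to Yudovich solutions}\label{secyud}
\begin{prop}\label{yud}
Let $\|\omega_0\|_\infty\leq M$. Assume that
\[
\|W_N(0)\|_2\leq M,\qquad\|W_N(0)-T\omega_0\|_\Hm\leq MN^{-1/2},
\]
as is the case for $W_N(0)=T\omega_0$. Then for all $t\in\R$ and $N\geq2$,
\[
\|W_N(t)-T\omega(t)\|_\Hm+\|\omega_N(t)-\omega(t)\|_\Hm\leq CM\,N^{-\frac12\exp(-CM|t|)} .
\]
\end{prop}
\begin{proof}
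Put $Y=P_N-T\psi$, $Z=\Delta Y=W_N-T\omega$ and $y=\|\p Y\|_2=\|Z\|_\Hm$. By the conservation laws, $y\leq\|Z\|_2\leq2M$. The entries of $Q_x$ are smooth functions of $x$, so $T\omega$ is Lipschitz in time and $\p_tT\omega=-T\{\psi,\omega\}$. Hence
\[
\dot Z=-\{Y,W_N\}_N-\{T\psi,Z\}_N-R(\psi,\omega).
\]
We pair this with $-Y$. The first term drops out by antisymmetry, and we are left with
\begin{equation}\label{energy}
\tfrac12\p_t\,y^2=\tau\big(\Delta Y\{Y,T\psi\}_N\big)+\tau\big(YR(\psi,\omega)\big).
\end{equation}
Prop.~\ref{comm} can be used either after the identity \eqref{stress} or directly. This gives, for any function $g$,
\begin{equation}\label{two}
\big|\tau\big(\Delta Y\{Y,Tg\}_N\big)\big|\leq C\min\big(\|\p^2g\|_\infty\,y^2,\ \|\p g\|_\infty\|Z\|_2\,y\big).
\end{equation}
We apply the first bound to $g=e^{s\Delta}\psi$ and the second to $g=\psi-e^{s\Delta}\psi$. With \eqref{split} and \eqref{c1} we get, for all $0<s\leq1$,
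\[
|\p_t\,y^2|\leq CM\log(e/s)\,y^2+CM^2\big(\sqrt s+N^{-1/2}\big)\,y .
\]
Let $h:=(y^2+M^2/N)^{1/2}/3M$, so that $\frac13N^{-1/2}\leq h\leq1$ and $h(0)\leq N^{-1/2}$. The choice $s=h^2$ yields $|\dot h|\leq CMh\log(e/h)$. Therefore
\[
\log\big(e/h(t)\big)\geq e^{-CM|t|}\log\big(e/h(0)\big),
\]
which is the stated bound on $y$. For the symbols, \eqref{bl} gives
\[
\|\omega_N-\omega\|_\Hm\leq y+\|\omega-\sigma T\omega\|_\Hm\leq y+MN^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Lipschitz flows and vortex patches}\label{secpatch}
For $\theta$ of zero mean, let $\theta^{[k]}$ collect the degrees $2^k\leq\ell<2^{k+1}$. For $0<\delta<1$, the Besov space $B^\delta_{2,\infty}$ has norm $\sup_k2^{k\delta}\|\theta^{[k]}\|_2$. It is the real interpolation space $(L^2,H^1)_{\delta,\infty}$. Bounded functions of bounded variation belong to $B^{1/2}_{2,\infty}$, because
\[
\|\theta-e^{s\Delta}\theta\|_2^2\leq2\|\theta\|_\infty\|\theta-e^{s\Delta}\theta\|_1\leq C\sqrt s\,\|\theta\|_\infty\|\theta\|_{BV}.
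\]

\begin{prop}\label{patch}
Let $\omega_0\in L^\infty\cap B^\delta_{2,\infty}$ and $\|W_N(0)-T\omega_0\|_\Hm=O(N^{-(1+\delta)/2})$. Assume that $\p^2\psi$ is bounded on $[0,t_0]\times\bS$. Then, uniformly on $[0,t_0]$,
\[
\|W_N(t)-T\omega(t)\|_\Hm+\|\omega_N(t)-\omega(t)\|_\Hm=O(N^{-(1+\delta)/2}).
\]
For a patch of finite perimeter the rate is thus $N^{-3/4}$.
\end{prop}
\begin{proof}
The maps $\eta_t$ are uniformly bi-Lipschitz. Composition with $\eta_t^{-1}$ is then bounded on $L^2$ and on $H^1$, so $\omega(t)$ is bounded in $B^\delta_{2,\infty}$. Apply \eqref{c2}, \eqref{c3} and \eqref{bl} to each $\omega^{[k]}$. Up to a factor independent of $N$ and $t$, both $\|R(\psi,\omega)\|_\Hm$ and $\|\omega-\sigma T\omega\|_\Hm$ are bounded by
\[
\sum\nolimits_{k\geq0}\min\big(2^kN^{-1},N^{-1/2}\big)\,2^{-k\delta}\leq C_\delta N^{-(1+\delta)/2}.
\]
The result follows from \eqref{energy}, the first bound in \eqref{two}, and Gronwall's lemma.
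\end{proof}

In the plane, a patch with $C^{1,\gamma}$ boundary has Lipschitz velocity for all times \cite{Che93,BC93}. We do not prove the spherical version of that theorem, and keep the Lipschitz bound as a hypothesis. It is not used anywhere else in the paper.

\begin{ex}
The exponent $3/4$ cannot be improved for the symbols, already because of the smoothing by $\sigma T$. Take $\omega_0=\mathrm{sgn}(x_3)$. This is a stationary solution, whose velocity $\p x_3/(1+|x_3|)$ is Lipschitz. The matrices $T\omega_0$ and $\Delta^{-1}T\omega_0$ are diagonal, so $W_N=T\omega_0$ is stationary too. The Legendre expansion of the sign function gives $\|\omega_0^{(\ell)}\|_2\geq c/\ell$ for odd $\ell$, with $c>0$. By \eqref{bl}, $1-b_\ell\geq1-e^{-1}$ for $\ell\geq\sqrt N$. Hence $\|\omega_N-\omega\|_\Hm^2$ is at least a positive multiple of $\sum_{\ell\geq\sqrt N}\ell^{-4}$, which is of order $N^{-3/2}$.\hfill$\square$
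\end{ex}

\begin{rem}\label{hoppe}
In computations one often identifies spherical harmonics with matrix harmonics of the same norm. This is the map $\hat Tf=\sum_{\ell<N}b_\ell^{-1/2}Tf^{(\ell)}$, whose adjoint $\hat T^*$ is an isometry for both $\|\cdot\|_2$ and $\|\cdot\|_\Hm$. Since $1-\sqrt{b_\ell}\leq1-b_\ell$, in either norm $\hat Tf-Tf$ and $\hat T^*Tf-f$ are no larger than $f-\sigma Tf$. So Prop.~\ref{yud}, Prop.~\ref{patch}, and the case $p=2$ of Prop.~\ref{strong} below also hold with $W_N(0)=\hat T\omega_0$ and with $\hat T^*W_N$ in place of $\omega_N$.
\end{rem}

\section{Vortex sheets}
Convergence for Delort's data is known for vortex methods \cite{LX95} and for a spectral method with added viscosity \cite{LM20}. Zeitlin's model needs no dissipation, for two reasons. Conservation of $\|W\|_2$ keeps the energy out of the degrees above $\sqrt N$ (\S\ref{secapprox}), and the evolution $\sigma\alpha_tT$ preserves positivity (\S\ref{secdelort}). In this section $W_N(0)=T\omega_0$.

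\subsection{Data of finite energy}\label{secapprox}
\begin{prop}\label{approx}
Let $\omega_0\in H^{-1}$ and $\delta_N:=N^{-1/2}\|T\omega_0\|_2$. Then $\delta_N\to0$. For all $t$ and all smooth $\varphi$,
\begin{gather}
\Big|\p_t\int\varphi\,\omega_N-\B_\varphi(\psi_N)\Big|\leq C\delta_N\|\omega_0\|_\Hm\|\p^3\varphi\|_\infty,\label{residual}\\
0\leq\|T\omega_0\|_\Hm^2-\|\omega_N(t)\|_\Hm^2\leq\delta_N^2 .\label{defect}
\end{gather}
\end{prop}
\begin{proof}
By \eqref{bl},
\[
\delta_N^2\leq\sum\nolimits_\ell\frac{\ell(\ell+1)}N\,e^{-\ell(\ell+1)/N}\,\|\omega_0^{(\ell)}\|_\Hm^2,
\]
which tends to $0$ by dominated convergence. Write $W=W_N(t)$ and $P=P_N(t)$. The conservation laws give $\|\p P\|_2\leq\|\omega_0\|_\Hm$ and $\|\p P\|_2\leq\|W\|_2=\sqrt N\delta_N$. The middle term of \eqref{defect} equals $\sum_\ell(1-b_\ell)\|W^{(\ell)}\|_\Hm^2$, and this is at most $N^{-1}\|W\|_2^2$.

For \eqref{residual}, put $A_a=T\p_a\varphi$. By \eqref{zeitlin} and \eqref{stress},
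\begin{align*}
\p_t\int\varphi\,\omega_N&=\tau\big(\Delta P\{P,T\varphi\}_N\big)=\sum\nolimits_a\tau\big(\p_aP\,\{A_a,P\}_N\big)\\
&=\sum\nolimits_a\tau\big((\p_aP-T\sigma\p_aP)\{A_a,P\}_N\big)+\sum\nolimits_a\int\p_a\psi_N\;\rho(A_a,P)+\B_{\kappa\sigma T\varphi}(\psi_N).
\end{align*}
By \eqref{ber2} and Prop.~\ref{comm}, the first sum in the last line is at most $CN^{-1/2}\|W\|_2\|\p^2\varphi\|_\infty\|\p P\|_2$ in modulus. By Lemma \ref{symb}, the second is at most $CN^{-1/2}\|\p^3\varphi\|_\infty\|\p P\|_2^2$. By \eqref{berlip}, the latter bound also holds for $\B_{\kappa\sigma T\varphi}(\psi_N)-\B_\varphi(\psi_N)$.
\end{proof}

\subsection{Sheets of distinguished sign}\label{secdelort}
\begin{prop}\label{delort}
Let $\omega_0=\nu+f\in H^{-1}$, where $\nu$ is a finite positive measure and $f\in L^1$. Every sequence $N\to\infty$ has a subsequence along which $\omega_N(t)$ converges weakly in $H^{-1}$, locally uniformly in $t$. Every such limit $\omega$ is a weak solution of \eqref{euler} with datum $\omega_0$, and $\|\omega(t)\|_\Hm\leq\|\omega_0\|_\Hm$.
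\end{prop}
\begin{proof}
We have $\|\omega_N(t)\|_\Hm\leq\|\omega_0\|_\Hm$ and $\|\omega_N(t)\|_1\leq\nu(\bS)+\|f\|_1$. By \eqref{residual}, the functions $t\mapsto\int\varphi\,\omega_N(t)$ are uniformly Lipschitz for each smooth $\varphi$. The Arzel\`a--Ascoli theorem gives the subsequence, along which $\omega_N(t)\to\omega(t)$ also weakly as measures. Moreover $\omega_N(0)=\sigma T\omega_0\to\omega_0$. In view of \eqref{residual} and dominated convergence, it remains to show that $\B_\varphi(\psi_N(t))\to\B_\varphi(\psi(t))$ for each $t$. For this we use Delort's argument \cite{Del91}, in the form given by Schochet \cite{Sch95}.

By \eqref{alpha}, $\omega_N(t)=\sigma\alpha_tT\nu+f_N$ with $f_N:=\sigma\alpha_tTf$. The first term is positive, so $|\omega_N|\leq\omega_N+2|f_N|$. The maps $\sigma\alpha_tT$ are contractions of $L^1$ and of $L^\infty$, hence the $f_N$ are equi-integrable. For small $r$ and a ball $B_r$, take a logarithmic cut-off $0\leq\zeta\leq1$, equal to $1$ on $B_r$, supported in the concentric ball $B_{\sqrt r}$, and with $\|\p\zeta\|_2\leq C|\log r|^{-1/2}$. Then
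\begin{equation}\label{noconc}
\int_{B_r}|\omega_N|\leq\int\zeta\,(\omega_N+2|f_N|)\leq C|\log r|^{-1/2}\|\omega_0\|_\Hm+2\int_{B_{\sqrt r}}|f_N| .
\end{equation}
This tends to $0$ with $r$, uniformly in $N$ and in the centre of the ball.

On functions of zero mean, $\Delta^{-1}$ has kernel $\log(1-x\cdot y)$. Inserting this in $\int w\{\Delta^{-1}w,\varphi\}$ and symmetrizing, one finds for smooth $w$
\begin{equation}\label{kernel}
\B_\varphi(\Delta^{-1}w)=\iint K(x,y)\,w(x)w(y),\qquad K(x,y)=-\frac{(x\times y)\cdot(\nabla\varphi(x)-\nabla\varphi(y))}{|x-y|^2}.
\end{equation}
The function $K$ is bounded, and continuous off the diagonal. By \eqref{noconc}, a thin neighbourhood of the diagonal has uniformly small mass for $|\omega_N|\otimes|\omega_N|$. By lower semicontinuity the same holds for $|\omega|\otimes|\omega|$. Hence $\B_\varphi(\psi_N)\to\iint K\,\de\omega\,\de\omega$.

The functions $e^{s\Delta}\omega$ are averages of rotations of $\omega$, so their mass on small balls is uniformly small as well. As $s\to0$ they converge to $\omega$ weakly as measures and strongly in $H^{-1}$. Passing to the limit in \eqref{kernel} with $w=e^{s\Delta}\omega$ gives $\iint K\,\de\omega\,\de\omega=\B_\varphi(\psi)$.
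\end{proof}

\section{Strong convergence of the vorticity}
In this section we pass to the limit in the automorphisms $\alpha_t$ themselves. Their weak limits solve a linear transport equation, which conserves the $L^2$ norm (\S\ref{sectransport}). This forces strong convergence (\S\ref{secstrong}). The case of the operator norm is the subject of \S\ref{secegorov}.

\subsection{Transport by a flow with integrable vorticity}\label{sectransport}
In the flat case, the following lemma belongs to the theory of DiPerna and Lions \cite{DL89} when $\Delta\psi\in L^p$ with $p>1$, and follows from \cite{BC13,CNSS17} when $p=1$. We give a direct proof on the sphere. The idea of averaging logarithmically over scales is borrowed from \cite{BJ18}.

\begin{lemma}\label{renorm}
Let $t\mapsto\Delta\psi(t)$ be bounded and weakly continuous in $L^1$. If a bounded function $\theta$ is transported by $\psi$, then $\|\theta(t)\|_2$ is constant.
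\end{lemma}
\begin{proof}
Assume $|\theta|\leq1$. In this proof a subscript on $\theta$, $\psi$ or $w:=\Delta\psi$ denotes the action of the heat semigroup. Put $F_s(\chi):=\int\theta\{\chi,\theta_s\}$. By \eqref{transport}, $\theta_{s/2}$ is Lipschitz in time with values in $L^2$, and
\begin{equation}\label{flux}
\p_t\|\theta_{s/2}\|_2^2=2F_s(\psi).
\end{equation}
We claim that at each fixed time, for $0<h<1$ and smooth $\chi$,
\begin{equation}\label{claim}
\int_h^1|F_s(\chi)|\frac{\de s}s\leq C\|\p^2\chi\|_\infty,\qquad
\int_h^1|F_s(\psi)|\frac{\de s}s\leq C\log(e/h)\,\|\Delta\psi\|_1 ,
\end{equation}
the second bound being valid for every $\psi$ with integrable Laplacian. Granting this, approximate $\Delta\psi$ in $L^1$ by smooth functions. It follows that $|\log h|^{-1}\int_h^1F_s(\psi)\,\de s/s$ tends to $0$ with $h$, for each $t$ and boundedly in $t$. We average \eqref{flux} in the same way, integrate in time and let $h\to0$. Since $\|\theta_s\|_2\to\|\theta\|_2$ as $s\to0$, this gives $\|\theta(t)\|_2=\|\theta(0)\|_2$.

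To prove \eqref{claim}, let $G(r):=\int\theta_r\{\chi,\theta_{s-r}\}$, so that $G(0)=-G(s)=F_s(\chi)$. Integrating by parts,
\[
G'(r)=-\sum\nolimits_a\int\big(\p_a\theta_r\,\{\p_a\chi,\theta_{s-r}\}+\p_a\theta_{s-r}\,\{\p_a\chi,\theta_r\}\big).
\]
Thus $|F_s(\chi)|\leq\int_0^s\int|\p^2\chi|\,|\p\theta_r|\,|\p\theta_{s-r}|\,\de\mu\,\de r$. At each point of $\bS$ we apply Hilbert's inequality $\iint a(r)a(r')(r+r')^{-1}\de r\,\de r'\leq\pi\int a^2$, and get for $0<v\leq1$
\begin{equation}\label{hilbert}
\int_0^v|F_s(\chi)|\frac{\de s}s\leq\pi\int_0^v\!\int|\p^2\chi|\,|\p\theta_r|^2\,\de\mu\,\de r .
\end{equation}
The first claim follows, because $\int_0^1\|\p\theta_r\|_2^2\,\de r\leq\frac12$.

For the second claim we write
\[
\psi=(\psi-\psi_s)+\psi_1-\int_s^1w_v\,\de v .
\]
By \eqref{heat} and \eqref{split}, $|F_s(\psi-\psi_s)|\leq C\|\p(\psi-\psi_s)\|_1\|\p\theta_s\|_\infty\leq C\|w\|_1$. The term $\psi_1$ is covered by the first claim, as $\|\p^2\psi_1\|_\infty\leq C\|w\|_1$.

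For the last term, let $k_v$ be the heat kernel of $\bS$. The standard Gaussian bounds \cite{LY86,Hsu99} read $|\p^2k_v|\leq Cv^{-2}e^{-d^2/8v}$ and $k_v\geq C^{-1}v^{-1}e^{-d^2/3v}$ for $v\leq4$, where $d$ is the geodesic distance. They imply $|\p^2k_v|\leq Cv^{-1}k_{4v-r}$ for $0\leq r\leq v\leq1$. Therefore
\[
\int_0^v\!\int|\p^2w_v|\,|\p\theta_r|^2\,\de\mu\,\de r\leq\frac Cv\int|w|\Big(\int_0^ve^{(4v-r)\Delta}|\p\theta_r|^2\,\de r\Big)\de\mu\leq\frac Cv\|w\|_1 .
\]
Indeed $2e^{(4v-r)\Delta}|\p\theta_r|^2=-\p_r\,e^{(4v-r)\Delta}(\theta_r^2)$, so the inner integral is at most $\frac12$. By Fubini's theorem and \eqref{hilbert} with $\chi=w_v$,
\[
\int_h^1\!\int_s^1|F_s(w_v)|\,\de v\,\frac{\de s}s\leq C\|w\|_1\int_h^1\frac{\de v}v ,
\]
and \eqref{claim} is proved.
\end{proof}

\subsection{Convergence to renormalized solutions}\label{secstrong}
The next result is the counterpart of the strong convergence of the vorticity in the inviscid limit \cite{CCS21}.

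\begin{prop}\label{strong}
Let $1\leq p<\infty$, $\omega_0\in L^p$ and $\|W_N(0)-T\omega_0\|_p\to0$. Every sequence $N\to\infty$ has a subsequence along which
\[
\|W_N(t)-T\omega(t)\|_p+\|\omega_N(t)-\omega(t)\|_p\to0
\]
locally uniformly in $t$, where $\omega\in C(\R;L^p)$ is a renormalized solution with datum $\omega_0$. For all $t$, $\omega(t)$ has the same distribution as $\omega_0$.
\end{prop}
\begin{proof}
\emph{Compactness.} The operators $S_N(t):=\sigma\alpha_tT$ preserve the integral and are contractions of every $L^q$. For bounded $f$ and polynomial $\varphi$, \eqref{alpha} and Lemma \ref{test} for the trace norm give
\begin{equation}\label{SN}
\p_t\int\varphi\,S_Nf=-\tau\big(\{T\varphi,P_N\}_N\;\alpha_t(Tf)\big)=\int S_Nf\,\{\psi_N,\varphi\}+o(1),
\end{equation}
uniformly in $t$, because $\|W_N(t)\|_1$ is bounded. By \eqref{split} the right side is bounded. Hence along a subsequence $S_N(t)\to S(t)$ in the weak operator topology of $L^2$, locally uniformly in $t$. The limit is weakly continuous in $t$, preserves the integral, and defines a contraction of every $L^q$. Put $\omega(t):=S(t)\omega_0$ and $\psi:=\Delta^{-1}\omega$.

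\emph{The limit equation.} Approximating $\omega_0$ by bounded functions, we see that $\omega$ is weakly continuous in $L^1$ and that $\omega_N(t)\to\omega(t)$ weakly in $L^1$. By \eqref{split}, $\p\Delta^{-1}$ is a norm limit of smoothing operators on $L^1$, hence compact. So $\p\psi_N(t)\to\p\psi(t)$ in $L^1$, for each $t$ and boundedly in $t$. We can thus pass to the limit in the time integral of \eqref{SN}. For every bounded $f$, the function $\theta(t)=S(t)f$ is transported by $\psi$.

\emph{Strong convergence.} By Lemma \ref{renorm}, $\|\theta(t)\|_2=\|f\|_2$. In particular $\theta$ is strongly continuous in $L^2$. Then, locally uniformly in $t$,
\[
\|\alpha_t(Tf)-T\theta(t)\|_2^2\leq2\|f\|_2^2-2\int\theta(t)\,S_N(t)f\longrightarrow0 .
\]
Both matrices have operator norm at most $\|f\|_\infty$, so the convergence holds in $\|\cdot\|_p$ too. All the maps involved are contractions. By density we get, for every $f\in L^p$, that $S(\cdot)f\in C(\R;L^p)$ and
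\begin{equation}\label{intertwine}
\|\alpha_t(Tf)-TS(t)f\|_p\to0\quad\text{locally uniformly in }t.
\end{equation}
For $f=\omega_0$ this is the convergence of $W_N$. That of $\omega_N$ follows, since $\sigma T\to1$ uniformly on compact subsets of $L^p$.

\emph{Renormalization.} Let $f,g$ be bounded and $S=S(t)$. By \eqref{hankel} and the Cauchy--Schwarz inequality, $\|T(fg)-Tf\,Tg\|_1\to0$. Up to errors that tend to zero in $\|\cdot\|_1$, we have by \eqref{intertwine}
\[
TS(fg)\approx\alpha_t(T(fg))\approx\alpha_t(Tf)\,\alpha_t(Tg)\approx T(Sf)\,T(Sg)\approx T(Sf\cdot Sg).
\]
Applying $\sigma$ gives $S(fg)=Sf\cdot Sg$. Hence $\beta(Sf)=S\beta(f)$ for polynomial $\beta$, and then for continuous $\beta$. If $\beta$ is bounded and Lipschitz, this identity extends by continuity to $f\in L^1$. Thus $\beta(\omega(t))=S(t)\beta(\omega_0)$. This function is transported by $\psi$ and has a constant integral.
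\end{proof}

\begin{cor}\label{corstrong}
In the situation of Prop.~\ref{strong}:

i) if $\omega_0\in L^\infty$, the whole sequence converges, and $\omega$ is the Yudovich solution;

ii) if $p>1$ and $W_N(0)=T\omega_0$, every limit $\omega$ is a weak solution with constant energy.
\end{cor}
\begin{proof}
In case i), $\omega=S(\cdot)\omega_0$ is bounded and transported by $\psi$. It is therefore a bounded weak solution, and uniqueness applies. In case ii), $L^p$ embeds in $H^{-1}$, so $\omega_N\to\omega$ strongly in $H^{-1}$. We pass to the limit in \eqref{residual} and \eqref{defect}.
\end{proof}

\subsection{Particle trajectories and continuous vorticity}\label{secegorov}
We close with a version of Egorov's theorem for Yudovich flows, which in general are not Lipschitz.

\begin{prop}\label{egorov}
Let $\omega_0\in L^\infty$ and $W_N(0)=T\omega_0$. For every continuous $f$, locally uniformly in $t$,
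\[
\|\alpha_t(Tf)-T(f\circ\eta_t^{-1})\|_\infty\to0 .
\]
In particular, if $\omega_0$ is continuous, then $\|W_N(t)-T\omega(t)\|_\infty\to0$ and $\omega_N(t)\to\omega(t)$ uniformly on $\bS$.
\end{prop}
\begin{proof}
Let $M=\|\omega_0\|_\infty$ and $\theta(t)=f\circ\eta_t^{-1}$. For an interval $I=[t_1,t_2]$ and $g\in C(I\times\bS)$, define the seminorm
\[
q(g):=\limsup_{N\to\infty}\,\sup_{t\in I}\big\|\alpha_t^{-1}(Tg(t))-\alpha_{t_1}^{-1}(Tg(t_1))\big\|_\infty\leq2\|g\|_\infty .
\]
It is enough to show that $q(\theta)=0$ whenever $M|I|$ is below an absolute constant, since any bounded time interval is a finite union of such intervals.

By Cor.~\ref{corstrong} with $p>2$ and the Sobolev embedding, $\psi_N\to\psi$ in $C^1(\bS)$, uniformly on $I$. Moreover $\|\Delta P_N\|_\infty\leq M$. Lemma \ref{test} for the operator norm then gives
\[
\sup\nolimits_{t\in I}\|\{P_N,T\varphi\}_N-T\{\psi,\varphi\}\|_\infty\to0
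\]
for every polynomial $\varphi$. Since $\p_t\,\alpha_t^{-1}(Tg)=\alpha_t^{-1}(T\p_tg+\{P_N,Tg\}_N)$, we obtain
\begin{equation}\label{q}
q(g)\leq|I|\;\|\p_tg+\{\psi,g\}\|_\infty
\end{equation}
for $g$ polynomial in $(t,x)$. By density, \eqref{q} holds for all $g\in C^1(I\times\bS)$.

Given $\epsilon>0$, choose a smooth $f_1$ with $\|f_1-\theta(t_1)\|_\infty\leq\epsilon$. Let $g$ be the $C^1$ solution of
\[
\p_tg+\{e^{s\Delta}\psi,g\}=0,\qquad g(t_1)=f_1 .
\]
By \eqref{split} and Gronwall's lemma, $\|\p g(t)\|_\infty\leq C(e/s)^{C_0M|I|}\|\p f_1\|_\infty$ with an absolute constant $C_0$. So the residual $r:=\p_tg+\{\psi,g\}=\{\psi-e^{s\Delta}\psi,g\}$ satisfies
\[
\|r\|_\infty\leq CM\sqrt s\,(e/s)^{C_0M|I|}\,\|\p f_1\|_\infty .
\]
This tends to $0$ with $s$ as soon as $C_0M|I|\leq\frac14$. Integration along the trajectories of $\eta_t$ gives $\|g-\theta\|_\infty\leq\epsilon+|I|\,\|r\|_\infty$. With \eqref{q} we get $q(\theta)\leq2\epsilon+3|I|\,\|r\|_\infty$. Letting $s\to0$ and then $\epsilon\to0$ shows that $q(\theta)=0$.

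For the last assertion, take $f=\omega_0$ and use that $\sigma T\to1$ strongly on $C(\bS)$.
\end{proof}

\end{document}
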